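\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Kl}{\mathrm{Kl}_2}
\newcommand{\md}[1]{\,(\mathrm{mod}\,#1)}

\begin{document}

\title[Kloosterman sums over primes in a progression]
{A short proof of cancellation for Kloosterman sums over primes in a progression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11L07; Secondary 11L05, 11L20}
\keywords{Arithmetic progression, Kloosterman sum, sums over primes, Weil bound}

\begin{abstract}
Let $q$ be prime, $1\leq X\leq q$ and $(u,v)=1$. We give a short proof that
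\begin{equation*}
\sum_{\substack{p\leq X\\ p\equiv u \md{v}}}\Kl(p;q)
\ll_{\varepsilon} q^{\frac14+\varepsilon}X^{\frac23},
\end{equation*}
where $p$ runs over primes and $\Kl$ is the normalised Kloosterman sum. This
implies the bound $q^{11/192+\varepsilon}X^{15/16}$ of Dunn and Zaharescu and
removes their restriction $v\leq q^{1/100}$. The only non-elementary input is
Weil's bound for a single Kloosterman sum. The rest is finite Fourier analysis,
the divisor bound and one convolution identity.
\end{abstract}

\maketitle

\section{Introduction}
Weil's bound controls the size of an individual Kloosterman sum, but it does not
say how the sign changes with the argument. One way to measure these changes is
to sum over prime arguments. For a prime $q$ write $e_q(x):=\exp(2\pi i x/q)$,
let $\bar{x}$ be the inverse of $x$ modulo $q$, and put
\begin{equation*}
\Kl(n;q):=\frac{1}{q^{1/2}}\sum_{x\in\F_q^{\times}}e_q(nx+\bar{x}).
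\end{equation*}
This is a real number, and Weil's bound \cite[Theorem~11.11]{IK} states that
\begin{equation}\label{weil}
|\Kl(n;q)|\leq 2\quad\text{for all integers } n.
\end{equation}
(For $q\mid n$ the value is $-q^{-1/2}$.) The letter $p$ always denotes a prime.

Fouvry, Kowalski and Michel \cite[Corollary~1.13]{FKM} obtained a power saving
in $\sum_{p\leq X}\Kl(p;q)$ as part of their study of trace functions. For
$X\leq q$, Blomer, Fouvry, Kowalski, Michel and Mili\'cevi\'c
\cite[Theorem~1.8]{BFKMM} sharpened the bound to $q^{1/6+\varepsilon}X^{7/9}$,
and to $q^{1/4+\varepsilon}X^{2/3}$ when the cutoff is replaced by a fixed
smooth weight. Dunn and Zaharescu then treated primes in a progression.

\begin{theorem}\cite[Theorem~1.2]{DZ}\label{DZthm}
Suppose that $q$ is prime, $1\leq X\leq q$, and $u,v\in\N$ are coprime with
$v\leq q^{\frac{1}{100}}$. Then, for each $\varepsilon>0$,
\begin{equation*}
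\sum_{\substack{p\leq X\\ p\equiv u\md{v}}}\Kl(p;q)
\ll_{\varepsilon} q^{\frac{11}{192}+\varepsilon}X^{\frac{15}{16}}.
\end{equation*}
\end{theorem}

Their proof, the only one known to us, applies Heath-Brown's identity \cite{HB}
with twenty variables and optimises among three bilinear bounds. One is derived
from Voronoi summation and the uniform stationary phase estimates of
\cite{KPY}. The other two, from \cite{FKM} and from Kowalski, Michel and Sawin
\cite{KMS}, are proved there with $\ell$-adic cohomology.

Our aim is to prove Theorem~\ref{DZthm} directly from \eqref{weil}. The direct
argument gives a stronger statement.

\begin{theorem}\label{mainthm}
Suppose that $q$ is prime, $1\leq X\leq q$, and $u,v\in\N$ are coprime. Then,
for each $\varepsilon>0$,
\begin{equation}\label{main}
\sum_{\substack{p\leq X\\ p\equiv u\md{v}}}\Kl(p;q)
\ll_{\varepsilon} q^{\frac14+\varepsilon}X^{\frac23}.
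\end{equation}
\end{theorem}

This compares with the earlier results as follows.
\begin{itemize}
\item Theorem~\ref{mainthm} implies Theorem~\ref{DZthm} in its whole range.
Indeed, the sum is also $O(X)$ by \eqref{weil}, and
\begin{equation*}
\min\big(X,\,q^{\frac14}X^{\frac23}\big)
\leq X^{\frac{13}{16}}\big(q^{\frac14}X^{\frac23}\big)^{\frac{3}{16}}
=q^{\frac{9}{192}}X^{\frac{15}{16}}.
\end{equation*}
\item For fixed $v$, the bound \eqref{main} saves a power of $q$ once
$X\geq q^{3/4+\varepsilon}$, whereas Theorem~\ref{DZthm} needs
$X\geq q^{11/12+\varepsilon}$. At $X=q$ the saving is $q^{1/12-\varepsilon}$ in
place of $q^{1/192-\varepsilon}$.
\item For $v=1$, it shows that the smoothed bound of \cite{BFKMM} also holds
with a sharp cutoff.
\end{itemize}

The delicate sums in this problem are sums of $\Kl(rmn;q)$ over two unweighted
variables $m$ and $n$, both of size about $q^{1/2}$. In \cite{DZ} the congruence
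modulo $v$ is detected by characters, which attach oscillating weights to these
variables. We instead cut the region $rmn\leq X$ into rectangles and fix the
class of $m$ modulo $v$. Then $m$ and $n$ run over independent progressions,
where an elementary estimate of Shparlinski and Zhang \cite{SZ} applies. Fixing
the class costs a factor $v$. We recover it by making the rectangles $v$ times
wider, since only one integer in $v$ near the boundary satisfies the congruence.
The exponential sum estimates are proved in Section~\ref{progsec}, and the
resulting bilinear bounds in Section~\ref{bilinsec}.

In Section~\ref{weightsec} a single identity, \eqref{identity}, replaces the
smooth partition of unity and the optimisation over twenty variables that are
used in \cite{DZ} and, for $v=1$, in \cite{BFKMM}. It is Gallagher's identity
\cite{G} (the second order case of \cite{HB}, with the remainder kept), applied
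after removing the initial segment of the von Mangoldt function as Vaughan does
in \cite{V}. Theorem~\ref{mainthm} follows by partial summation in
Section~\ref{mainsec}.

The closest earlier argument is that of \cite[Section~5]{BFKMM}. From it we take
the plan of pairing the Shparlinski--Zhang estimate with a general bilinear bound
in the range $(X^{1/6},X^{1/3}]$, together with the observation that at most two
variables can lie above this range. No result of \cite{BFKMM,DZ,FKM,SZ} is
assumed.

\section{Kloosterman sums along progressions}\label{progsec}
We write $A\lesssim B$ if $|A|\leq C_{\varepsilon}q^{\varepsilon}B$ for every
$\varepsilon>0$, with $C_{\varepsilon}$ depending only on $\varepsilon$. Thus
$\log q\lesssim1$, and the divisor bound $\tau(n)\ll_{\varepsilon}n^{\varepsilon}$
gives $\tau(n)\lesssim 1$ for $n\leq q^2$. Put $K(n):=\Kl(n;q)$. A change of
variable in the definition gives
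\begin{equation}\label{open}
K(mn)=\frac{1}{q^{1/2}}\sum_{x\in\F_q^{\times}}e_q(mx+n\bar{x})
\quad\text{for } q\nmid mn.
\end{equation}

In this section $q$ is odd and $q\nmid v$. By a \emph{progression} we mean the
intersection of a residue class modulo $v$ with a subinterval of $[1,q-1]$. For a
progression $P$ let $\widehat{P}(x):=\sum_{n\in P}e_q(nx)$. Summing a geometric
series with ratio $e_q(h)$, we find
\begin{equation}\label{geom}
|\widehat{P}(\bar{v}h)|\leq\min\Big(|P|,\frac{q}{|h|}\Big)
\quad\text{for } 0<|h|<\frac q2.
\end{equation}

The first lemma and its proof are adapted from \cite[Theorem~3.1]{SZ}, which
treats $r=v=1$.

\begin{lemma}\label{rect}
If $P$ and $Q$ are progressions with $|P||Q|\leq q$, and $q\nmid r$, then
\begin{equation*}
\sum_{m\in P}\sum_{n\in Q}K(rmn)\lesssim q^{\frac12}.
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{open} the sum equals
\begin{equation*}
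\frac{1}{q^{1/2}}\sum_{x\in\F_q^{\times}}\widehat{P}(rx)\widehat{Q}(\bar{x}).
\end{equation*}
Write $rx\equiv\bar{v}h$ and $\bar{x}\equiv\bar{v}k$ modulo $q$, with
$0<|h|,|k|<q/2$. The integer $\ell:=hk$ satisfies $\ell\equiv rv^2\pmod{q}$ and
$0<|\ell|<q^2$, and \eqref{geom} gives
\begin{equation*}
|\widehat{P}(rx)\widehat{Q}(\bar{x})|\leq\min\Big(q,\frac{q^2}{|\ell|}\Big).
\end{equation*}
Since $h$ determines $x$, each $\ell$ comes from at most
$2\tau(|\ell|)\lesssim1$ values of $x$. For each integer $j\geq0$, at most two
values of $\ell$ satisfy $jq\leq|\ell|<(j+1)q$. The sum is therefore
\begin{equation*}
\lesssim\frac{1}{q^{1/2}}\Big(q+\sum_{1\leq j<q}\frac{q}{j}\Big)
\lesssim q^{\frac12}.\qedhere
\end{equation*}
\end{proof}

The second lemma is also known, and \cite[Section~6]{FKM} contains much more
general correlation estimates. In our case a standard substitution reduces it to
\eqref{weil}.

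\begin{lemma}\label{corr}
If $P$ is a progression and $q\nmid ab(a-b)$, then
\begin{equation*}
\sum_{n\in P}K(an)K(bn)\lesssim q^{\frac12}.
\end{equation*}
\end{lemma}

\begin{proof}
Expand $K(an)$ by \eqref{open}, and the real number $K(bn)$ by the complex
conjugate of \eqref{open}. The sum becomes
\begin{equation*}
\frac1q\sum_{h\in\F_q}C(h)\widehat{P}(h),\quad\text{where}\quad
C(h):=\sum_{\substack{x,y\in\F_q^{\times}\\ x-y=h}}e_q(a\bar{x}-b\bar{y}).
\end{equation*}
We have $C(0)=-1$ because $q\nmid a-b$. If $h\neq0$, then $t:=y\bar{x}$ runs once
over $\F_q\setminus\{0,1\}$, with $\bar{x}=\bar{h}(1-t)$ and
$\bar{y}=\bar{h}(\bar{t}-1)$. Adding and subtracting the term $t=1$, we obtain
\begin{equation*}
C(h)=e_q\big((a+b)\bar{h}\big)\,q^{\frac12}K(ab\bar{h}^2)-1.
\end{equation*}
Hence $|C(h)|\leq3q^{1/2}$ for all $h$, by \eqref{weil}. Finally,
$\sum_{h\in\F_q}|\widehat{P}(h)|\ll q\log q$ by \eqref{geom}.
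\end{proof}

\section{Bilinear bounds}\label{bilinsec}
Let $2\leq X<q$ and $(u,v)=1$. Set
\begin{equation*}
E:=q^{\frac14}X^{\frac23},\qquad Z:=X^{\frac16},\qquad
f(n):=\begin{cases}
K(n)&\text{if } n\leq X\text{ and } n\equiv u\md{v},\\
0&\text{otherwise}.
\end{cases}
\end{equation*}
Here and below $m,n$ and $r$ are positive integers. Throughout this section we
assume that
\begin{equation}\label{vsmall}
v\leq X/E.
\end{equation}
In particular $q$ is odd and $v<q$, so the lemmas of Section~\ref{progsec} apply.

\begin{prop}\label{typeI}
For any $r\leq Z^2$ and any intervals $I$ and $J$, bounded or not, we have
\begin{equation*}
\sum_{m\in I}\sum_{n\in J}f(rmn)\lesssim\frac{E}{r}.
\end{equation*}
The same bound holds with $f(rmn)\log n$ in place of $f(rmn)$.
\end{prop}

\begin{proof}
We may assume $(r,v)=1$, since otherwise every term vanishes. Put $Y:=X/r$ and
$\eta:=vE/X$, so that $\eta\leq1$ by \eqref{vsmall}. Cover the range
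$1\leq m\leq Y$ by $\lesssim1/\eta$ disjoint intervals $[M,(1+\eta)M)$. For $m$
in such an interval, discard the terms with
\begin{equation*}
n>\frac{Y}{(1+\eta)M}.
\end{equation*}
A non-zero discarded term has $Y/(1+\eta)<mn\leq Y$ and $rmn\equiv u\pmod{v}$.
This leaves at most $\eta Y/v+1=E/r+1$ values for the product $mn$. By
\eqref{weil} and the divisor bound, the discarded terms contribute
$\lesssim E/r+1$ in total.

The remaining terms all satisfy $mn\leq Y$. Group them according to $M$ and the
class of $m$ modulo $v$. Only invertible classes contribute, and for each of these
the congruence $rmn\equiv u\pmod{v}$ fixes the class of $n$. We obtain
$\lesssim v/\eta$ non-empty sums $\sum_{m\in P}\sum_{n\in Q}K(rmn)$, where $P$
and $Q$ are progressions with
\begin{equation*}
|P||Q|\leq(\max P)(\max Q)\leq Y<q.
\end{equation*}
By Lemma~\ref{rect} their total is
\begin{equation*}
\lesssim\frac{vq^{1/2}}{\eta}=q^{\frac14}X^{\frac13}=\frac{E}{Z^2}.
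\end{equation*}
Since $1\leq E/Z^2\leq E/r$, the first claim follows. For the second, write
$\log n=\int_1^X\one_{n>t}\,dt/t$ for $n\leq X$, and apply the first claim with
$J\cap(t,\infty)$ in place of $J$.
\end{proof}

The next bound is proved by the usual P\'olya--Vinogradov method, as is
\cite[Theorem~1.17]{FKM}. We keep both the cutoff and the congruence inside the
Cauchy--Schwarz inequality, where they cost nothing.

\begin{prop}\label{typeII}
If $|\alpha(n)|,|\beta(n)|\leq1$ for all $n\leq X$, then
\begin{equation*}
\sum_{Z<m\leq Z^2}\sum_{n}\alpha(m)\beta(n)f(mn)\lesssim E.
\end{equation*}
\end{prop}

\begin{proof}
By dyadic subdivision it suffices to bound the part $B$ of the sum in which $m$
lies in $\mathcal{M}:=(M,\min(2M,Z^2)]$, where $Z\leq M\leq Z^2$. Only
$n\leq X/M$ contribute, so the Cauchy--Schwarz inequality in $n$ gives
\begin{equation*}
|B|^2\leq\frac{X}{M}\sum_{m_1,m_2\in\mathcal{M}}
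\Big|\sum_{n\leq X/M}f(m_1n)f(m_2n)\Big|.
\end{equation*}
If $m_1=m_2$, the inner sum is at most $4X/M$ by \eqref{weil}. If $m_1\neq m_2$,
it is the sum of $K(m_1n)K(m_2n)$ over those $n$ with
\begin{equation*}
n\leq X/\max(m_1,m_2)\quad\text{and}\quad m_1n\equiv m_2n\equiv u\pmod{v}.
\end{equation*}
As $(u,v)=1$, these $n$ form a progression, possibly empty. Also $m_1,m_2<q$, so
Lemma~\ref{corr} shows that the inner sum is $\lesssim q^{1/2}$. Using $X<q$ in
the last step, we conclude that
\begin{equation*}
|B|^2\lesssim\frac{X^2}{M}+XMq^{\frac12}
\leq X^{\frac{11}{6}}+X^{\frac43}q^{\frac12}\leq2E^2.\qedhere
\end{equation*}
\end{proof}

\section{Weighted version of Main Theorem}\label{weightsec}
We first prove the analogue of \eqref{main} for the von Mangoldt function
$\Lambda$.

\begin{prop}\label{weighted}
If $q$ is prime, $2\leq X<q$ and $(u,v)=1$, then
\begin{equation*}
\sum_{\substack{n\leq X\\ n\equiv u\md{v}}}\Lambda(n)K(n)
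\lesssim q^{\frac14}X^{\frac23}.
\end{equation*}
\end{prop}

\begin{proof}
Let $E$, $Z$ and $f$ be as in Section~\ref{bilinsec}. If $v>X/E$, the sum has at
most $E+1$ terms and \eqref{weil} suffices. So we may assume \eqref{vsmall}.

For an arithmetic function $a$ put $S(a):=\sum_n a(n)f(n)$. We must show that
$S(\Lambda)\lesssim E$. Let $*$ denote Dirichlet convolution, $\delta$ its
identity, $\mu$ the M\"obius function, $\one$ the constant function $1$, and
$L(n):=\log n$. Write $a_{\leq z}$ and $a_{>z}$ for the parts of $a$ supported on
$n\leq z$ and on $n>z$. By the divisor bound, every arithmetic function
constructed below is $\lesssim1$ on $[1,X]$. For such functions $\alpha$ and
$\beta$ we have two estimates.
\begin{itemize}
\item[(I)] $S(\alpha*w)\lesssim E$ if $\alpha$ is supported on $[1,Z^2]$ and $w$
is one of $\one$, $L$, $\one*\one$, $\one*L$.
\item[(II)] $S(\alpha*\beta)\lesssim E$ if $\alpha$ is supported on $(Z,Z^2]$.
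\end{itemize}
For (I), apply Proposition~\ref{typeI} with $J=[1,\infty)$ and with $I=\{1\}$ or
$I=[1,\infty)$, multiply by $\alpha(r)$ and sum over $r$. Estimate (II) is
Proposition~\ref{typeII} after rescaling $\alpha$ and $\beta$.

\subsection{The identity}
Put
\begin{equation*}
g:=\delta-\mu_{\leq Z}*\one\quad\text{and}\quad\nu:=\mu_{\leq Z}*\mu_{\leq Z}.
\end{equation*}
Since $\mu*\one=\delta$, the function $g$ vanishes on $[1,Z]$. Expanding $g*g$
gives
\begin{equation*}
\delta=\one*(2\mu_{\leq Z}-\nu*\one)+g*g.
\end{equation*}
We convolve this with $\Lambda_{>Z}$ and use $\Lambda*\one=L$ to obtain
\begin{equation}\label{identity}
\Lambda_{>Z}=(L-\Lambda_{\leq Z}*\one)*(2\mu_{\leq Z}-\nu*\one)
+\Lambda_{>Z}*g*g.
\end{equation}
Trivially $S(\Lambda_{\leq Z})\lesssim Z\leq E$, so it remains to treat the two
terms on the right of \eqref{identity}.

\subsection{The first term}
Write $\nu=\nu_{\leq Z}+\nu_{>Z}$. The function $\nu_{>Z}$ is supported on
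$(Z,Z^2]$, so (II) bounds its contribution. What is left is
\begin{equation*}
2\mu_{\leq Z}*L-2(\mu_{\leq Z}*\Lambda_{\leq Z})*\one
-\nu_{\leq Z}*(\one*L)+(\nu_{\leq Z}*\Lambda_{\leq Z})*(\one*\one),
\end{equation*}
and (I) applies to each of these four functions.

\subsection{The second term}
Each of the three factors vanishes on $[1,Z]$. Write
$\Lambda_{>Z}=\Lambda'+\Lambda''$ and $g=g'+g''$, where $\Lambda',g'$ are
supported on $(Z,Z^2]$ and $\Lambda'',g''$ on $(Z^2,\infty)$. Then
\begin{equation*}
\Lambda_{>Z}*g*g=\Lambda'*g*g+g'*\Lambda''*(g+g'')+\Lambda''*g''*g''.
\end{equation*}
Estimate (II) applies to the first two functions on the right. The third is
supported on $n>Z^6=X$, where $f$ vanishes. Hence $S(\Lambda)\lesssim E$.
\end{proof}

\section{Proof of Main Theorem}\label{mainsec}
It remains to remove the weight $\Lambda$.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
The term $p=q$, if present, is $O(1)$, and the sum is empty for $X<2$. We may
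therefore assume $2\leq X<q$. For $2\leq t\leq X$ put
\begin{equation*}
\theta(t):=\sum_{\substack{p\leq t\\ p\equiv u\md{v}}}K(p)\log p.
\end{equation*}
Apply Proposition~\ref{weighted} with $t$ in place of $X$. The prime powers
$p^k\leq t$ with $k\geq2$ contribute $O(t^{1/2}\log t)$, so
$\theta(t)\lesssim q^{1/4}X^{2/3}$ uniformly in $t$. By partial summation,
\begin{equation*}
\sum_{\substack{p\leq X\\ p\equiv u\md{v}}}K(p)
=\frac{\theta(X)}{\log X}+\int_2^X\frac{\theta(t)}{t\log^2t}\,dt
\lesssim q^{\frac14}X^{\frac23}.
\end{equation*}
This is \eqref{main}. As shown in the introduction, Theorem~\ref{DZthm} follows.
\end{proof}

\end{document}
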